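\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\textbf{\large Moments and spectral gaps of\\ stable special Lagrangian cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
We study the classification problem for special Lagrangian cones which are stable in the sense of Joyce, in all dimensions and without assuming homogeneity. We show that the holomorphic moments of degree at most three of a non-flat stable cone do not split along any orthogonal decomposition. This settles the problem for several classes of cones. For instance, if $3$ does not divide $n+1$, then no embedded minimal Lagrangian submanifold of $\C P^n$ gives a non-flat stable cone. For links with vanishing quadratic holomorphic moments, we prove that the first Laplace eigenvalue not accounted for by the ambient symmetries is at most $2n+4$, with equality exactly for the five known stable cones. The general classification remains open.
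\end{quote}

\section{Introduction}

Special Lagrangian cones, introduced by Harvey and Lawson~\cite{HL}, are the local models for singularities of special Lagrangian submanifolds. There are far too many of them to list, and one looks instead for those which occur generically. Joyce~\cite{J2} showed that the obstruction to deforming a special Lagrangian submanifold with conical singularities comes from the low eigenfunctions of the Laplacians of the links. He called a cone \emph{stable} if all these eigenfunctions arise from constants, translations and rotations. When the cones are stable, the deformations are unobstructed.

Let $X$ be a compact connected minimal Legendrian submanifold of $S^{2n+1}\subset\C^{n+1}$, with $n\ge2$. Equivalently, the cone $C(X)=\R_{>0}X$ is special Lagrangian for some phase~\cite{H}. Let $\G$ be the space of functions on $X$ spanned by $1$, $z_i$, $\bar z_i$ and $z_i\bar z_j$. The Laplacian preserves $\G$, and we write $\lambda_*(X)$ for its least eigenvalue on $\G^\perp$. If $X$ is not totally geodesic, then stability means $\lambda_*(X)>2n+2$. The weaker condition $\lambda_*(X)\ge 2n+2$ is called \emph{Legendrian stability}.

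Five non-flat stable cones are known (see~\cite{Y} for a recent account). The first is the Harvey--Lawson cone over $T^2$ in $\C^3$. Haskins~\cite{H} proved that it is the only stable cone over a $2$-torus. Its analogues in higher dimensions are not stable~\cite{H,J2}. Ohnita~\cite{On} found the other four, whose links are
\[
SU(3)/SO(3),\qquad SU(3),\qquad SU(6)/Sp(3),\qquad E_6/F_4 .
\]
We denote the five links by $X_a$, where $a=0,1,2,4,8$ and $\dim X_a=3a+2$. It is an open problem whether there are any others. For $n\ge3$, the earlier results known to us rest on computing the spectrum of particular links. We do not solve the problem in full. We find an obstruction which applies to every link, and it decides the problem for several large classes.

\begin{thm}\label{t1}
Suppose that $X$ is Legendrian stable and not totally geodesic. Let $\C^{n+1}=V_1\oplus V_2$ be an orthogonal decomposition into non-zero complex subspaces. Then there are complex linear forms $u$ on $V_1$ and $v$ on $V_2$, and a holomorphic polynomial $w$ of degree at most one, such that $\int_X uvw\ne0$.
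\end{thm}

Most explicit cones are constructed by imposing a symmetry or by taking twisted products (see Section 3.2). Theorem~\ref{t1} restricts both constructions.

\begin{thm}\label{t2}
Suppose that $X$ is Legendrian stable and not totally geodesic.
\begin{enumerate}
\item[(i)] If $\zeta X=X$ for a complex number $\zeta\neq1$, then $\zeta^3=1$ and $3$ divides $n+1$.
\item[(ii)] A torus in $U(n+1)$ which preserves $X$ has dimension at most $(n+2)/2$. If $n\ge3$, its dimension is also at most $n-2$.
\item[(iii)] $X$ is not a twisted product of two minimal Legendrian submanifolds of positive dimension.
\end{enumerate}
\end{thm}

By (i), no non-flat stable cone is centrally symmetric. This covers all complex Lagrangian cones with smooth connected link in quaternionic space. By (ii), for $n\ge3$ no non-flat cone with smooth connected link in the $U(1)^{n-1}$-invariant family of~\cite{J1} is stable.

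Each $X_a$ is the horizontal lift of an embedded minimal Lagrangian submanifold of $\C P^n$. For such lifts no symmetry has to be assumed.

\begin{thm}\label{t3}
Let $L$ be a compact connected embedded minimal Lagrangian submanifold of $\C P^n$ which is not totally geodesic, and let $X$ be a connected horizontal lift of $L$. If $X$ is Legendrian stable, then the covering $X\to L$ has degree $3$, and $3$ divides $n+1$.
\end{thm}

We call $X$ \emph{balanced} if $\int_Xz_iz_j=0$ for all $i,j$. Invariance under a primitive cube root of unity implies this. Hence $X$ is balanced in the cases which survive Theorem~\ref{t2}\,(i) and Theorem~\ref{t3}. Among balanced links, the five known examples are exactly the extremal ones.

\begin{thm}\label{t4}
If $X$ is balanced, then $\lambda_*(X)\le 2n+4$. Equality holds if and only if $X$ is $U(n+1)$-congruent to one of $X_0,X_1,X_2,X_4,X_8$.
\end{thm}

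Thus any further balanced stable cone must satisfy $2n+2<\lambda_*<2n+4$. We have not excluded this interval. Theorem~\ref{t4} also shows that a balanced stable cone carries a homogeneous harmonic function with degree in $(2,2+\frac{2}{n+3})$. The gap above degree $2$ is the exponent expected in the regularity theorem of Ye~\cite[Remark 1.2]{Y}.

Our proofs use the functions $z_iz_j$ as test functions. Quadratic functions of the position vector were used for eigenvalue inequalities by Ros~\cite{R}, and Perdomo~\cite{P} used central symmetry in a related way for the index of minimal hypersurfaces. Montiel, Ros and Urbano~\cite{MRU} met the same five spaces as the borderline case of a Ricci pinching theorem. Our equality case reduces to theirs.

In Section 2 we collect the basic formulas and describe the examples. Section 3 contains the proofs of Theorems~\ref{t1}, \ref{t2} and \ref{t3}, and Section 4 that of Theorem~\ref{t4}. The last section gives a sharp bound for the total scalar curvature (Theorem~\ref{t5}) and a characterization of $\R P^n$ by Hamiltonian stability (Theorem~\ref{t6}).

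\section{Minimal Legendrian submanifolds}

Throughout the paper, $n\ge2$ and $X$ is a compact connected embedded minimal Legendrian submanifold of $S^{2n+1}$. The formulas of Section 2.1 hold for immersions as well. The Laplacian $\Delta$ is non-negative, $\av{f}$ is the mean value of $f$ over $X$, and $\|f\|^2=\av{|f|^2}$. We write $(u,v)=\sum u_i\bar v_i$ for the Hermitian product of vectors, and likewise for matrices.

\subsection{The structure equations}

Let $z=(z_0,\dots,z_n)^T$ be the position vector and $e_1,\dots,e_n$ a local orthonormal frame of $X$. We put $e_0=z$. Since $X$ is Legendrian, $e_0,\dots,e_n$ is a unitary basis of $\C^{n+1}$. Its real span is the tangent space of $C(X)$. The derivatives along $e_c$ are
\begin{equation}\label{str}
D_cz=e_c,\qquad D_ce_a=\nabla_ce_a-\delta_{ca}z+\sqrt{-1}\sum_b h_{cab}e_b ,
\end{equation}
where $h$ is the second fundamental form. The tensor $h$ is totally symmetric and trace-free, and $\nabla h$ is totally symmetric by the Codazzi equation. We set $B_{ab}=\sum_{c,d}h_{acd}h_{bcd}$. The Gauss equation gives ${\rm Ric}=(n-1)g-B$.

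We introduce two functions with values in complex symmetric matrices:
\[
Q=zz^T,\qquad S=\sum_{\alpha=0}^ne_\alpha e_\alpha^T .
\]
The matrix $S$ is unitary and depends only on the tangent space of the cone, so we also regard it as a function on $C(X)$. We have $|Q|^2=(S,Q)=1$ and $|S|^2=n+1$.

\begin{lem}\label{l1}
The following equations hold:
\begin{gather}
\Delta z=nz,\qquad \Delta(z_i\bar z_j)=(2n+2)z_i\bar z_j-2\delta_{ij},\label{e1}\\
\Delta Q=(2n+2)Q-2S,\label{e2}\\
D_cS=2\sqrt{-1}\sum_{a,b}h_{cab}e_ae_b^T,\qquad \Delta S=4\sum_{a,b}B_{ab}e_ae_b^T.\label{e3}
\end{gather}
Moreover $\det S$ is constant, and $S$ is constant if and only if $X$ is totally geodesic.
\end{lem}

\begin{proof}
We compute at a point where $\nabla e_a=0$. The equation $\Delta z=nz$ follows from (\ref{str}). The product rule then gives
\[
\Delta(z\bar z^T)=2nz\bar z^T-2\sum_{a=1}^n e_a\bar e_a^T,\qquad
\Delta Q=2nQ-2\sum_{a=1}^n e_ae_a^T .
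\]
Since $\sum_{\alpha=0}^ne_\alpha\bar e_\alpha^T$ is the identity matrix, we get (\ref{e1}) and (\ref{e2}).

In $D_cS$ the terms containing $z$ cancel, which leaves the first equation of (\ref{e3}). We differentiate it along $e_c$ and sum over $c$. The terms $\sum_c\nabla_ch_{cab}$ and $\sum_ch_{ccb}$ vanish, and the remaining terms add up to $-4\sum B_{ab}e_ae_b^T$. This is the second equation. Finally ${\rm tr}(S^{-1}D_cS)=2\sqrt{-1}\sum_ah_{caa}=0$ and $|dS|^2=4|h|^2$.
\end{proof}

\begin{lem}\label{l2}
If $f$ is a homogeneous holomorphic polynomial of degree $k$, then
\[
(n+k)\av{f\bar z_l}=\av{\partial f/\partial z_l}.
\]
In particular $\av{z_iz_j\bar z_l}=0$. If $X$ is balanced, then also $\av{z_iz_jz_k\bar z_l}=0$.
\end{lem}

\begin{proof}
From $\sum_{a=1}^n e_a\bar e_a^T=I-z\bar z^T$ and Euler's identity we get
\[
\sum_a(D_af)(D_a\bar z_l)=\partial f/\partial z_l-kf\bar z_l .
\]
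The left side has mean value $\av{f\Delta\bar z_l}=n\av{f\bar z_l}$. The last two assertions are the cases of degree $2$ and $3$, because $\av{z}=0$.
\end{proof}

\subsection{Stability}

By (\ref{e1}), the space $\G$ is spanned by eigenfunctions. These are the constants, the functions $z_i$ and $\bar z_i$ with eigenvalue $n$, and the functions $z_i\bar z_j-\delta_{ij}/(n+1)$ with eigenvalue $2n+2$. Hence each eigenspace of $\Delta$ is the sum of its intersections with $\G$ and $\G^\perp$.

\begin{defi}
We say that $X$ is \emph{stable} if $\lambda_*(X)>2n+2$, and \emph{Legendrian stable} if $\lambda_*(X)\ge2n+2$.
\end{defi}

When $X$ is not totally geodesic, these are the notions of \cite[Definition 3.6]{J2} and~\cite{H}. If $X$ is Legendrian stable, then
\begin{equation}\label{stab}
\av{\bar f\,(\Delta-2n-2)f}\ge0
\quad\text{for all } f \text{ orthogonal to } 1,\ z_l,\ \bar z_l\quad (0\le l\le n).
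\end{equation}

\subsection{Examples of stable cones}

The torus $X_0\subset S^5$ is given by $|z_0|=|z_1|=|z_2|$ and $z_0z_1z_2>0$. For $a=1,2,4,8$, consider the Jordan algebra of $3\times3$ Hermitian matrices over the normed division algebra of dimension $a$. Its complexification is $\C^{3a+3}$. The groups $SU(3)$, $SU(3)\times SU(3)$, $SU(6)$ and $E_6$ act on it by the representations $S^2\C^3$, $\C^3\otimes\C^3$, $\Lambda^2\C^6$ and $\C^{27}$, respectively. The link $X_a$ is the orbit of the normalized unit element. It is stable by~\cite{H,J2} for $a=0$ and by \cite[Theorem 2.1]{On} for $a>0$.

\begin{prop}\label{p1}
Each $X_a$ is balanced, has first non-zero eigenvalue $n=3a+2$, and satisfies $\lambda_*(X_a)=2n+4$.
\end{prop}

\begin{proof}
Multiplication by a cube root of unity preserves $X_0$, and for $a>0$ it is the action of a central element of the group. So $X_a$ is balanced. The first non-zero eigenvalue is $n$ by stability.

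For $a>0$, the space $X_a$ is a simply connected irreducible symmetric space whose restricted root system is $A_2$, with all multiplicities equal to $a$. By the Cartan--Helgason theorem \cite[Chapter V]{He}, its eigenvalues are the numbers
\[
c\,\bigl(2(k^2+kl+l^2)+3a(k+l)\bigr),\qquad k,l\in\mathbb{Z}_{\ge0},
\]
for a constant $c>0$. The same formula with $a=0$ gives the eigenvalues of the equilateral flat torus $X_0$. The four smallest values are $0$, $cn$, $c(2n+2)$ and $c(2n+4)$. Hence $c=1$, and stability gives $\lambda_*=2n+4$.
\end{proof}

\section{Moments of stable cones}

\subsection{Indecomposability of the moments}

We fix an orthogonal decomposition $\C^{n+1}=V_1\oplus V_2$ into non-zero complex subspaces, and write $x=x'+x''$ accordingly.

\begin{lem}\label{l3}
If the vector field $x\mapsto x'$ is tangent to $C(X)$, then $X$ is totally geodesic.
\end{lem}

\begin{proof}
The cone $C(X)$ is a closed submanifold of $\C^{n+1}\setminus\{0\}$. It is therefore preserved by the linear maps $\phi_s(x)=sx'+x''$, $s>0$, which form the flow of the vector field.

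Let $T_x$ be the tangent space of $C(X)$ at $x$, and $\omega$ the K\"ahler form. Since $\phi_s(T_x)=T_{\phi_s(x)}$ is Lagrangian,
\[
s^2\omega(u',v')+\omega(u'',v'')=0\qquad(u,v\in T_x,\ s>0).
\]
Thus $\omega(u',v)=\omega(u',v')=0$ for all $v\in T_x$, which means that $u'\in T_x$. Consequently
\[
T_x=(T_x\cap V_1)\oplus(T_x\cap V_2),\qquad T_{\phi_s(x)}=T_x,\qquad S\circ\phi_s=S .
\]
For $v\in T_x\cap V_1$ the last equation gives $dS_x(v)=s\,dS_{\phi_s(x)}(v)$. Suppose that $x''\ne0$. As $s\to0$, the point $\phi_s(x)$ tends to $x''\in C(X)$, and $dS$ is bounded near that point. So $dS_x(v)=0$.

The vector field $x''=x-x'$ is also tangent to $C(X)$. By the same argument, $dS_x$ vanishes on $T_x\cap V_2$ if $x'\neq0$. No non-empty open subset of a Lagrangian submanifold lies in a proper complex subspace, so the points with $x'\ne0$ and $x''\ne0$ are dense in $C(X)$. Hence $S$ is constant, and Lemma~\ref{l1} applies.
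\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Choose unitary coordinates $z_i$ $(i\in I)$ on $V_1$ and $z_j$ $(j\in J)$ on $V_2$. Suppose that all the integrals in the statement vanish. Then for $i\in I$ and $j\in J$ the function $Q_{ij}=z_iz_j$ is orthogonal to $1$ and to every $\bar z_l$. By Lemma~\ref{l2} it is also orthogonal to every $z_l$. So (\ref{stab}) shows that the function
\[
q=\sum_{i\in I,\,j\in J}\bar Q_{ij}\,(\Delta-2n-2)Q_{ij}
\]
has real and non-negative mean value.

Put $c_\alpha=(e_\alpha,z')$ for $0\le\alpha\le n$. Then $(e_\alpha,z'')=\delta_{\alpha0}-c_\alpha$ and $c_0=|z'|^2=\sum_\alpha|c_\alpha|^2$. By (\ref{e2}),
\[
q=-2\sum_{i\in I,\,j\in J}S_{ij}\bar z_i\bar z_j
=-2\sum_\alpha(e_\alpha,z')(e_\alpha,z'')
=-2\sum_\alpha\bigl(|c_\alpha|^2-c_\alpha^2\bigr).
\]
Therefore ${\rm Re}\,q=-4\sum_\alpha({\rm Im}\,c_\alpha)^2$, and every $c_\alpha$ must be real at every point. This says that $z'=\sum_\alpha\bar c_\alpha e_\alpha$ is tangent to $C(X)$ along $X$, and hence along the whole cone. By Lemma~\ref{l3}, $X$ is totally geodesic, contrary to the hypothesis.
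\end{proof}

\subsection{Symmetries and twisted products}

If $A\in U(n+1)$ preserves $X$, then $S(Az)=AS(z)A^T$. Since $\det S$ is a non-zero constant,
\begin{equation}\label{det}
(\det A)^2=1 .
\end{equation}
The following construction was studied in~\cite{CLU,HK}.

\begin{defi}
Let $Y_1\subset V_1$ and $Y_2\subset V_2$ be compact minimal Legendrian submanifolds of the unit spheres. We call $X$ a \emph{twisted product} of $Y_1$ and $Y_2$ if there is a closed curve $\gamma=(\gamma_1,\gamma_2)$ in $S^3\subset\C^2$ such that
\[
S^1\times Y_1\times Y_2\to X,\qquad (t,y_1,y_2)\mapsto\gamma_1(t)y_1+\gamma_2(t)y_2
\]
is a smooth covering map.
\end{defi}

\begin{proof}[Proof of Theorem~\ref{t2}]
(i) Suppose that $\zeta X=X$ and $\zeta^3\ne1$. Then all the moments $\av{z_iz_jz_k}$ vanish. By Takagi's factorization, the symmetric matrix $\av{Q}$ is diagonal in suitable unitary coordinates. The coordinate decomposition $\C\oplus\C^n$ then contradicts Theorem~\ref{t1}. Hence $\zeta^3=1$. Equation (\ref{det}) gives $\zeta^{2n+2}=1$, so $3$ divides $n+1$ when $\zeta\neq1$.

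(ii) Choose unitary coordinates in which the torus $G$ is diagonal. Let $W\subset\R^{n+1}$ be the annihilator of its Lie algebra, so that $\dim G=n+1-\dim W$. If a monomial $z^\mu$ has non-zero mean value, then it is $G$-invariant, and so $\mu\in W$.

Start with $I_0=\{0\}$. As long as $I_{k-1}\ne\{0,\dots,n\}$, Theorem~\ref{t1} provides a monomial $z^{\mu_k}$ of degree $2$ or $3$, with non-zero mean value, whose support meets both $I_{k-1}$ and its complement. Put $I_k=I_{k-1}\cup{\rm supp}\,\mu_k$. Each step adds one or two indices, so the number $r$ of steps is at least $n/2$. Each $\mu_k$ involves an index which occurs in none of its predecessors, so $\mu_1,\dots,\mu_r$ are linearly independent. Hence $\dim G\le n+1-r\le(n+2)/2$.

Now suppose that $n\ge3$ and $\dim G\ge n-1$. Then $r=2$, and $\mu=\mu_1$ and $\nu=\mu_2$ span $W$. Their supports cover $\{0,\dots,n\}$ and have a common index $l$. Each support has at most three elements and $n+1\ge4$. So there is an index $i$ which occurs only in $\mu$, and an index $j$ which occurs only in $\nu$. By (\ref{det}), the vector $(1,\dots,1)$ lies in $W$. We express it in terms of $\mu$ and $\nu$ and compare the entries at $i$, $j$ and $l$. This gives
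\[
\frac{\mu(l)}{\mu(i)}+\frac{\nu(l)}{\nu(j)}=1 .
\]
Both fractions are at least $1/2$, because the degrees are at most $3$. Equality forces $z^\mu=z_lz_i^2$ and $z^\nu=z_lz_j^2$. Then there are only three indices, a contradiction.

(iii) Suppose that $X$ is a twisted product of $Y_1$ and $Y_2$, with metrics $g_1$ and $g_2$. The metric of $X$ pulls back to $|\gamma'|^2dt^2+|\gamma_1|^2g_1+|\gamma_2|^2g_2$. Its volume element is a function of $t$ times the product volume element. A monomial of degree at most $3$ which involves both $V_1$ and $V_2$ is linear in $y_1$ or linear in $y_2$. Linear functions have mean value zero on a compact minimal submanifold of positive dimension in a sphere. So all such monomials have mean value zero on $X$, which contradicts Theorem~\ref{t1}.
\end{proof}

\subsection{Lifts of embedded Lagrangian submanifolds}

Let $\pi:S^{2n+1}\to\C P^n$ be the Hopf fibration, and let $L$ be a compact connected embedded minimal Lagrangian submanifold of $\C P^n$. The Hopf connection is flat over $L$. A connected horizontal lift $X$ is a leaf of this connection, and it is minimal and Legendrian. The holonomy group consists of the scalars $\zeta$ with $\zeta X=X$. The constancy of $\det S$ was a local computation, so $\zeta^{2n+2}=1$. Hence the holonomy group is cyclic of some finite order $d$, the leaf $X$ is compact and embedded, and $X\to L$ has degree $d$.

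We use the following theorem of Oh~\cite{O2}: for $m\ge2$, a compact embedded monotone Lagrangian submanifold of $\C^m$ has minimal Maslov number at most $m$.

\begin{proof}[Proof of Theorem~\ref{t3}]
Suppose that $d=1$. Then $(\theta,z)\mapsto e^{\sqrt{-1}\theta}z$ is a Lagrangian embedding of $(\R/2\pi\mathbb{Z})\times X$ into $\C^{n+1}$. The standard Liouville form restricts to $d\theta/2$. The tangent space has the unitary basis $e^{\sqrt{-1}\theta}(\sqrt{-1}z,e_1,\dots,e_n)$, whose squared determinant is $-e^{\sqrt{-1}(2n+2)\theta}\det S$. So the Maslov class is $(2n+2)[d\theta/2\pi]$. The embedding is thus monotone with minimal Maslov number $2n+2$, which contradicts Oh's theorem.

Hence $d\ge2$. Theorem~\ref{t2}\,(i), applied to a generator of the holonomy group, shows that $d=3$ and that $3$ divides $n+1$.
\end{proof}

\section{The spectral gap of balanced cones}

\subsection{A fourth order identity}

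We put
\[
E={\rm Ric}-\frac{3(n-2)}{4}\,g=\frac{n+2}{4}\,g-B ,
\]
and write $Q=\sum_\lambda Q_\lambda$ for the decomposition of $Q$ into eigenfunctions of $\Delta$.

\begin{prop}\label{p2}
On any $X$ we have
\begin{equation}\label{four}
(\Delta-n)(\Delta-2n-4)Q=8\sum_{a,b}E_{ab}\,e_ae_b^T .
\end{equation}
Consequently
\begin{align}
\sum_\lambda(\lambda-n)(\lambda-2n-4)\|Q_\lambda\|^2&=0,\label{s1}\\
\sum_\lambda(\lambda-n)(\lambda-2n-4)^2\|Q_\lambda\|^2&=-16\av{{\rm tr}\,E}.\label{s2}
\end{align}
\end{prop}

\begin{proof}
By (\ref{e2}) we have $(\Delta-2n-4)Q=-2(Q+S)$. By (\ref{e2}) and (\ref{e3}),
\[
(\Delta-n)(Q+S)=(n+2)(Q-S)+4\sum_{a,b}B_{ab}e_ae_b^T=-4\sum_{a,b}E_{ab}e_ae_b^T .
\]
This proves (\ref{four}). For $1\le a,b\le n$ we have $(e_ae_b^T,Q)=0$ and $(e_ae_b^T,S)=\delta_{ab}$. Taking the $L^2$ product of (\ref{four}) with $Q$ gives (\ref{s1}). Taking it with $(\Delta-2n-4)Q=-2(Q+S)$ gives (\ref{s2}).
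\end{proof}

\subsection{The Einstein case}

The next proposition goes back to~\cite{MRU}, and we include a short proof. It uses Cartan's theorem~\cite{C} (see also~\cite{T}): if $F$ is a harmonic cubic form on $\R^n$ with $|\nabla F(v)|^2=9|v|^4$, then $n\in\{2,5,8,14,26\}$ and $F$ is unique up to $O(n)$.

\begin{prop}\label{p3}
If $E=0$, then $n\in\{2,5,8,14,26\}$, and $X$ is determined by $n$ up to the action of $U(n+1)$.
\end{prop}

\begin{proof}
Let $h_a$ be the matrix $(h_{abc})_{b,c}$. Simons' formula for minimal Legendrian submanifolds~\cite{CO} reads
\begin{equation}\label{sim}
-\tfrac12\Delta|h|^2=|\nabla h|^2+(n+1)|h|^2-|B|^2-\sum_{a,b}|[h_a,h_b]|^2 .
\end{equation}
Set $K_{abcd}=\sum_fh_{abf}h_{cdf}$ and $\kappa=\sum K_{abcd}K_{acbd}$, and define
\[
Z_{abcd}=K_{abcd}+K_{acbd}+K_{adbc}
-\tfrac12(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
\]
Since $|K|^2=|B|^2$ and $h$ is trace-free, we have
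\[
\sum_{a,b}|[h_a,h_b]|^2=2|B|^2-2\kappa,\qquad
|Z|^2=3|B|^2+6\kappa-6|h|^2+\tfrac34n(n+2).
\]
Eliminating $\kappa$ turns (\ref{sim}) into
\[
-\tfrac12\Delta|h|^2=|\nabla h|^2+\tfrac13|Z|^2+(n+3)|h|^2-4|B|^2-\tfrac14n(n+2).
\]
If $E=0$, then $|h|^2=n(n+2)/4$ and $4|B|^2=n(n+2)^2/4$. The left side vanishes and the last three terms cancel. Hence $\nabla h=0$ and $Z=0$.

The equation $Z(v,v,v,v)=0$ says that $|h(v,v,\cdot)|^2=|v|^4/2$. So Cartan's theorem applies to $F(v)=\sqrt2\,h(v,v,v)$ on any tangent space, and it gives the list of dimensions.

Let $X'$ be another link of dimension $n$ with $E=0$. By Cartan's theorem we can choose a point and an orthonormal frame on each of $X$ and $X'$ so that the numbers $h_{abc}$ agree. After a unitary transformation, the two points and the two frames coincide. Transport the frame in parallel along the geodesic with initial velocity $\sum v_ae_a$. Since $\nabla h=0$, the equations (\ref{str}) become
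\[
\dot z=\sum_av_ae_a,\qquad \dot e_b=-v_bz+\sqrt{-1}\sum_{a,c}v_ah_{abc}e_c .
\]
This linear system has the same constant coefficients and the same initial data for $X$ and $X'$. Thus their geodesics from the chosen point agree as curves in $\C^{n+1}$. These geodesics cover $X$ and $X'$, so $X=X'$.
\end{proof}

\subsection{The sharp bound}

\begin{proof}[Proof of Theorem~\ref{t4}]
Let $X$ be balanced. By Lemma~\ref{l2}, the entries of $Q$ are orthogonal to the constants and to all the functions $z_k\bar z_l$. The remaining generators of $\G$ have eigenvalue $n$. Hence for every $\lambda\ne n$ the entries of $Q_\lambda$ lie in $\G^\perp$.

Suppose that $\lambda_*(X)\ge2n+4$. Then $Q_\lambda=0$ unless $\lambda=n$ or $\lambda\ge2n+4$. All the terms of (\ref{s1}) are non-negative, so they all vanish, and
\begin{equation}\label{two}
Q=Q_n+Q_{2n+4}.
\end{equation}
We have $Q_{2n+4}\neq0$, because $(\Delta Q,Q)=2n$ and $|Q|^2=1$. Therefore $\lambda_*(X)=2n+4$. This proves the inequality. By (\ref{four}) and (\ref{two}), it also shows that equality implies $E=0$.

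By Proposition~\ref{p1} the five links $X_a$ attain equality, so they satisfy $E=0$. Their dimensions are $2,5,8,14,26$. By Proposition~\ref{p3}, every link with $E=0$ is congruent to one of them.
\end{proof}

\section{Further results}

\subsection{The total scalar curvature}

For $n=2$, the hypothesis in Haskins' theorem that the link is a torus is a condition on its total scalar curvature. For balanced links there is an analogue in every dimension. It applies in particular to the Legendrian stable ones, whose first non-zero eigenvalue is $n$.

\begin{thm}\label{t5}
Suppose that $X$ is balanced and that its first non-zero eigenvalue is $n$. Then
\[
\av{{\rm Scal}}\le\frac{3n(n-2)}{4}.
\]
Equality holds if and only if $X$ is $U(n+1)$-congruent to one of the five links $X_a$.
\end{thm}

\begin{proof}
The hypotheses give $Q_\lambda=0$ for $\lambda<n$. So the left side of (\ref{s2}) is non-negative. Since ${\rm tr}\,E={\rm Scal}-3n(n-2)/4$, this is the inequality. Equality forces (\ref{two}), and then $E=0$ by (\ref{four}). We saw in Section 4.3 that the links with $E=0$ are exactly those congruent to some $X_a$.
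\end{proof}

\subsection{Hamiltonian stability and the real projective space}

We give $\C P^n$ the metric of holomorphic sectional curvature $4$. Oh~\cite{O1} proved that a compact minimal Lagrangian submanifold of $\C P^n$ is Hamiltonian stable if and only if its first non-zero eigenvalue is at least $2n+2$. Iriyeh~\cite{I} showed that, up to isometries, $\R P^n$ is the only volume minimizer in its Hamiltonian isotopy class. The next theorem implies that it is also the only Hamiltonian stable minimal submanifold in that class. For related results when $n=2$, see Urbano~\cite{U}.

\begin{thm}\label{t6}
Let $L$ be a compact connected $n$-manifold with $2H_1(L;\mathbb{Z})=0$. Then every Hamiltonian stable minimal Lagrangian immersion $L\to\C P^n$ is totally geodesic.
\end{thm}

\begin{proof}
The holonomy of the flat Hopf connection over $L$ lies in $\{\pm1\}$. So a horizontal lift $z$ is defined up to sign, and $Q$ and $S$ are functions on $L$. By (\ref{e2}) we have $(\Delta Q,Q)=2n$ and $\av{S}=(n+1)\av{Q}$. We apply Hamiltonian stability to the entries of $Q-\av{Q}$ and use $|S|^2=n+1$. This gives
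\begin{align*}
0&\le 2n-(2n+2)\bigl(1-|\av{Q}|^2\bigr)\\
&=-2+\frac{2}{n+1}|\av{S}|^2=-\frac{2}{n+1}\,\|S-\av{S}\|^2 .
\end{align*}
Hence $S$ is constant, and the immersion is totally geodesic by Lemma~\ref{l1}.
\end{proof}

\end{document}
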